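\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Deformations beyond weak Fano manifolds]{Unobstructedness of deformations\\ beyond weak Fano manifolds}
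\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective manifold with big anticanonical divisor has unobstructed deformations if this divisor is nef on every component of dimension at least two of its augmented base locus. A second criterion allows base loci of any dimension with small multiplicities. Each of them contains Sano's theorem on weak Fano manifolds, and examples show that none of their hypotheses can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb{C}$.

By Vakil's theorem \cite{Va}, the Kuranishi space of a projective manifold can be as singular as one likes. Conditions on the canonical class change the picture. The Kuranishi space of $X$ is smooth if $K_X$ is trivial or $-K_X$ is ample. Sano \cite{Sa} proved that it is smooth if $X$ is weak Fano, that is, if $-K_X$ is nef and big. Bigness alone is not enough, even for toric threefolds \cite{IT}.

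In this paper, we ask how much of the nefness is needed.

The {\it augmented base locus} $\Bp(L)$ of a divisor $L$ is the stable base locus of $L-\varepsilon H$, where $H$ is ample and $0<\varepsilon\ll1$ (see \cite{ELMNP}). It is a proper subset exactly when $L$ is big, and it contains every curve on which $L$ is negative. So $L$ is nef if and only if it is nef on every component of $\Bp(L)$. Our main theorem says that the components of dimension one can be ignored.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety such that $-K_X$ is big. Assume that $-K_X$ is nef on every irreducible component of $\Bp(-K_X)$ of dimension at least $2$.

Then the Kuranishi space of $X$ is smooth.
\end{thm}

Nothing is assumed about the remaining curves, which may meet the other components. For instance, the theorem covers every threefold whose anticanonical class lies in the interior of the movable cone. It also covers unbounded families of threefolds with arbitrary $h^1(\cO_X)$ and $h^2(\Theta_X)$, where $\Theta_X$ is the tangent sheaf (Example \ref{egscope}).

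The theorem is sharp in three respects. For every $n\ge3$ and each of the following properties, we give an obstructed $n$-fold with that property.
\begin{enumerate}
\item[(a)] $-K_X$ is big and $\Bp(-K_X)$ is a smooth surface (Example \ref{egsurface}).
\item[(b)] $-K_X$ is big and is negative on exactly one curve, which is the base locus of $|{-}K_X|$ (Example \ref{egcurve}).
\item[(c)] $X$ is rational and $|{-}K_X|$ is base point free, with image of dimension $n-1$ (Theorem \ref{nefthm}).
\end{enumerate}

Before \cite{Sa}, the weak Fano case was known when $|{-}K_X|$ or $|{-}2K_X|$ has a smooth member, by work of Ran \cite{Ra} and Minagawa \cite{Mi}. Sano's theorem has since been extended to terminal threefolds \cite{Sa2} and to isolated rational complete intersection singularities \cite{Fr}; see also \cite{Te}. These extensions keep the nefness of $-K_X$. The criterion \cite[Theorem 1.2]{Sa} and the results on pairs in \cite{KKP,Ia} do not assume nefness, but they require a smooth or normal crossing pluri-anticanonical divisor.

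Our second theorem allows base loci of any dimension, along which all pluri-anticanonical divisors may be singular. Let $n=\dim X$, and let $F$ be a prime divisor on a smooth birational model $\mu\colon X'\to X$. Write $a_F:=\ord_FK_{X'/X}$ for its discrepancy. Let $\tau_F$ be the largest integer such that
\[
\mu^*\Omega^{n-1}_X\subset\Omega^{n-1}_{X'}(\log F)(-\tau_FF)
\]
at the generic point of $F$.

\begin{thm}\label{second}
Let $X$ be a smooth projective variety. Assume that, for some positive integer $m$, the system $|{-}mK_X|$ is non-empty and
\begin{enumerate}
\item[(i)] its base ideal $\mathfrak b$ satisfies $\ord_F\mathfrak b\le m\tau_F$ for every $F$;
\item[(ii)] $H^1(X,-mK_X)=0$.
\end{enumerate}

Then the Kuranishi space of $X$ is smooth.
\end{thm}

Condition (i) holds, for example, if $\mathfrak b\supset\cI_Z^{m(c-1)}$ for a smooth subvariety $Z$ of codimension $c$. Neither (i) nor (ii) can be omitted (Examples \ref{egsurface} and \ref{egtoric}).

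When $-K_X$ is big there is a numerical version. Let $\sigma_F:=\inf_m\frac1m\ord_F|{-}mK_X|$ be the asymptotic order of vanishing. Weak Fano manifolds are the case where all $\sigma_F$ are zero.

\begin{cor}\label{numerical}
Let $X$ be a smooth projective variety such that $-K_X$ is big. Assume that $\sigma_F\le\tau_F$ and $\sigma_F\ne a_F-1$ for every $F$ with $\sigma_F>0$. Then the Kuranishi space of $X$ is smooth.
\end{cor}

Here is an outline of the proof of Theorem \ref{main}. Pluri-anticanonical divisors need not deform with $X$, so we cannot deform a pair as in \cite{Sa}. Instead we show that $H^2(X,\Theta_X)$ is detected on the components of $\Bp(-K_X)$ of dimension at least $2$ (Proposition \ref{inj}). On each infinitesimal neighbourhood of their union, $-K_X$ is semiample and its large multiples have no higher cohomology (Proposition \ref{bpf}). Hence a multivalued volume form deforms along this union, and this makes the obstruction class exact there.

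The last step is a form of the Kodaira principle that obstructions annihilate cohomology, as developed by Clemens \cite{Cl} and Manetti \cite{Man}. Taking a root of a pluri-anticanonical section is the idea behind the cyclic covers in \cite{KKP,Sa}. Nakano type vanishing theorems involving $\dim\Bp$ appear in \cite{Wu}.

In Section 3 we construct the manifolds in (c).

\section{Proof of theorems}

Let $X$ be a smooth projective variety of dimension $n\ge2$. We set $L:=-K_X$ and identify $\Theta_X$ with $\Omega^{n-1}_X\otimes L$. We write $\mathcal A^{0,q}$ for the sheaf of $C^\infty$ forms of type $(0,q)$, and $A^{0,q}(\cF)$ for the global sections of $\mathcal A^{0,q}\otimes_{\cO}\cF$.

We start with two known facts.

\begin{lem}\label{hodge}
Let $V$ be a smooth projective variety of dimension $d$, $E=\sum E_i$ a reduced simple normal crossing divisor and $M$ a line bundle.
\begin{enumerate}
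\item[(i)] Suppose that $M^{\otimes k}\simeq\cO_V(-\sum r_iE_i)$ with $0\le r_i<k$. Let $\LL\subset M|_{V\setminus E}$ be the local system spanned by the $k$-th roots of the section $1$. Then its connection has logarithmic poles on $M$, and the spectral sequence
\[
E_1^{p,q}=H^q(V,\Omega^p_V(\log E)\otimes M)\Rightarrow H^{p+q}(V\setminus E,\LL)
\]
degenerates at $E_1$. In particular, $E_1^{d,q}$ injects into $H^{d+q}(V\setminus E,\LL)$.
\item[(ii)] Suppose that $M+\sum b_iE_i$ is ample for some real numbers $b_i\in[0,1]$. Then $H^q(V,\Omega_V^p(\log E)\otimes M)=0$ for $p+q>d$. If $M+\sum b_iE_i$ is only ample over a projective variety, the same holds for the higher direct images.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \cite[Theorem 3.2]{EV}, combined with Deligne's comparison theorem \cite{De}.

Part (ii) is the logarithmic Akizuki--Nakano theorem (cf.\ \cite{AMPW}); we recall how it follows from (i). We may assume that $b_i\in(0,1)\cap\mathbb Q$. Take a general very ample divisor $D\in|k(M+\sum b_iE_i)|$. Since $V\setminus(E\cup D)$ is affine, (i) gives the vanishing for $\Omega^p_V(\log(E+D))\otimes M(-D)$. We conclude by induction on $d$, using
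\begin{equation}\label{restr}
0\to\Omega_V^p(\log(E+D))(-D)\to\Omega_V^p(\log E)\to\Omega_D^p(\log E|_D)\to0.
\end{equation}
For the relative statement, twist $M$ by a sufficiently ample line bundle from the base.
\end{proof}

Next we describe the obstructions. Let $r\ge2$. A deformation of $X$ over $\mathbb C[t]/(t^r)$ is given by $\phi=\sum_{i=1}^{r-1}\phi_it^i$, with $\phi_i\in A^{0,1}(\Theta_X)$, such that
\[
\db\phi-\tfrac12[\phi,\phi]\equiv t^r\theta\pmod{t^{r+1}}
\]
for some $\theta\in A^{0,2}(\Theta_X)$. The form $\theta$ is $\db$-closed, and the deformation extends to the next order if $[\theta]=0$ in $H^2(X,\Theta_X)$. Suppose that this holds for all $r$ and $\phi$. Then every tangent vector of the Kuranishi space is tangent to a formal arc, so the space is smooth. Thus we fix $r$ and $\phi$, work modulo $t^{r+1}$, and aim to prove $[\theta]=0$.

For $k\in\mathbb Z$, the Lie derivative defines an operator $\db_\phi:=\db-\cL_\phi$ on $A^{0,\bullet}(kL)[t]$. In local coordinates, with $\phi=\sum\phi^i\partial_i$ and $dz=dz_1\wedge\dots\wedge dz_n$, we have
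\[
\cL_\phi\bigl(f\,(dz)^{-k}\bigr)=\Bigl(\sum_i\phi^i\partial_if-kf\sum_i\partial_i\phi^i\Bigr)(dz)^{-k}.
\]
This operator satisfies $\db_\phi^2=-t^r\cL_\theta$.

\begin{lem}\label{kodaira}
Let $Z\subset X$ be a closed subset and $k$ a positive integer. Let $s=\sum_{i<r}s_it^i$ with $s_i\in A^{0,0}(kL)$, and write $\db_\phi s=\sum e_it^i$. Assume that $e_0,\dots,e_{r-1}$ vanish at every point of $Z$.

On $U:=\{s_0\ne0\}$, let $\LL$ be the local system spanned by the $k$-th roots of $s_0$. Regard $\theta$ as an $L$-valued $(n-1,2)$-form and $\beta:=-e_r/(ks_0)$ as an $L$-valued $(n,1)$-form. Then there is an exact $\LL$-valued form on $U$ which agrees with $\theta+\beta$ at every point of $Z\cap U$.
\end{lem}

\begin{proof}
Let $\iota$ denote contraction. For every $(n,0)$-form $\omega$, the Cartan formulas give
\[
d(e^{\iota_\phi}\omega)=e^{\iota_\phi}\bigl(\db_\phi\omega+t^r\iota_\theta\omega\bigr)
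\]
(see \cite{Cl} or \cite[Section 3]{LRY}). Apply this to a local branch $\omega=s^{-1/k}$, with constant term $\omega_0=s_0^{-1/k}$. We have $\db_\phi\omega=-(ks)^{-1}\db_\phi s\wedge\omega$. So at the points of $Z$ the right hand side equals $t^r(\beta\wedge\omega_0+\iota_\theta\omega_0)$.

The form $e^{\iota_\phi}\omega\otimes s_0^{1/k}$ does not depend on the branch. The differential of its coefficient of $t^r$ is the required form.
\end{proof}

The next lemma localizes $H^2(X,\Theta_X)$. Let $\mathfrak c\subset\cO_X$ be a non-zero ideal and $m$ a positive integer. Let $\mu\colon X'\to X$ be a log resolution of $\mathfrak c$ obtained by blowing up smooth centres over its cosupport. Write $\mathfrak c\cO_{X'}=\cO_{X'}(-R)$ and $E:=R_{\rm red}$. There is an effective divisor $G$, supported on $E$, such that $-G$ is $\mu$-ample. Set
\[
\cF:=\Omega^{n-1}_{X'}(\log E)(\mu^*L-E-\lfloor R/m\rfloor),\qquad \cG:=\mu^*\Theta_X(K_{X'/X}).
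\]
Then
\begin{equation}\label{incl}
\cF\subset\Omega^{n-1}_{X'}\otimes\mu^*L=\Theta_{X'}(K_{X'/X})\subset\cG,\qquad R\mu_*\cG=\Theta_X.
\end{equation}
The pull-back of forms $\mu^*\Theta_X\to\Omega^{n-1}_{X'}\otimes\mu^*L$, followed by the inclusion into $\cG$, is the natural inclusion. Hence the composite
\begin{equation}\label{split}
H^2(X,\Theta_X)\xrightarrow{\mu^*}H^2(X',\Omega^{n-1}_{X'}\otimes\mu^*L)\to H^2(X',\cG)=H^2(X,\Theta_X)
\end{equation}
is the identity. Finally, set $\cQ(\mathfrak c):=\mu_*(\cG/\cF)$. This coherent sheaf is supported in the cosupport of $\mathfrak c$ and receives a map from $\Theta_X$.

\begin{lem}\label{local}
The sequence
\[
H^2(X',\cF)\to H^2(X,\Theta_X)\to H^2(X,\cQ(\mathfrak c))
\]
is exact. Its first term is zero if $\mathfrak c\otimes\cO_X(mL-H)$ is globally generated for some ample divisor $H$.
\end{lem}

\begin{proof}
For $0<\delta\ll1$, the divisor $P:=\mu^*L-R/m-\delta G$ is $\mu$-ample. It is obtained from $\mu^*L-E-\lfloor R/m\rfloor$ by adding the components of $E$ with coefficients in $[0,1]$. So $R^i\mu_*\cF=0$ for $i\ge2$ by Lemma \ref{hodge}(ii). By (\ref{incl}), we get $R^i\mu_*(\cG/\cF)=0$ for $i\ge1$, and this gives the exact sequence.

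Under the last assumption, $P$ is ample and Lemma \ref{hodge}(ii) applies globally.
\end{proof}

We now assume the hypotheses of Theorem \ref{main}, until the end of its proof. Write $\Bp(L)=Z\cup C$, where $Z$ is the union of the components of dimension at least $2$ and $C$ is the union of the others. Then $L|_Z$ is nef and $Z\cap C$ is finite.

Choose $m>0$ and an ample divisor $H$ such that the base ideal $\mathfrak b$ of $|mL-H|$ has cosupport $\Bp(L)$. For $l\gg0$, the ideal
\[
\mathfrak a:=\mathfrak b+\cI_Z^l
\]
has cosupport $Z$ and equals $\mathfrak b$ on $X\setminus C$. We resolve both ideals by functorial principalization \cite[Chapter 3]{Ko}, so that the two resolutions agree over $X\setminus C$. The symbols $\mu,X',R,E=\sum E_i,G$ and $\cF$ will refer to $\mathfrak a$.

The divisor $\mu^*(mL-H)-R$ is nef on $E$. Indeed, it is $\mu$-nef and is globally generated outside $\mu^{-1}(C)$, and every curve in $E\cap\mu^{-1}(C)$ is contracted by $\mu$. Hence $\mu^*L-R/m-\delta G$ is ample on $E$ for $0<\delta\ll1$. Increasing the coefficients of $R/m+\delta G$ slightly, we obtain an $\mathbb R$-divisor $N$ with support $E$ such that:
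\begin{itemize}
\item $\lfloor N\rfloor=\lfloor R/m\rfloor$;
\item the coefficients of $N$ are linearly independent over $\mathbb Q$;
\item $\mu^*L-N$ is ample on $E$.
\end{itemize}
Since $L|_Z$ is nef,
\begin{equation}\label{ample}
k\mu^*L-\lambda N\ \text{ is ample on $E$ whenever }0<\lambda\le k.
\end{equation}
We call $\lambda>0$ a {\it jump} if some component $S$ of $E$ has an integral coefficient in $\lambda N$. This component is unique, and $\lfloor(\lambda-\varepsilon)N\rfloor=\lfloor\lambda N\rfloor-S$ for $0<\varepsilon\ll1$.

\begin{prop}\label{inj}
The pull-back of forms gives an injection
\[
H^2(X,\Theta_X)\hookrightarrow\bigoplus_iH^2(E_i,\Omega^{n-1}_{E_i}\otimes\mu^*L).
\]
\end{prop}

\begin{proof}
We first show that $H^2(X,\Theta_X)$ injects into $H^2(X,\cQ(\mathfrak a))$. It injects into $H^2(X,\cQ(\mathfrak b))$ by Lemma \ref{local}. Let $j\colon X\setminus C\to X$ be the inclusion, and set
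\[
\mathcal R:=j_*j^*\cQ(\mathfrak b)=j_*j^*\cQ(\mathfrak a).
\]
This sheaf is supported on $Z$. The kernel of $\cQ(\mathfrak b)\to\mathcal R$ is supported on $C$, so it has no $H^2$. The cokernel is supported on the finite set $Z\cap C$, so it has no $H^1$. Hence $H^2(X,\Theta_X)\to H^2(X,\mathcal R)$ is injective. This map factors through $H^2(X,\cQ(\mathfrak a))$, which proves the assertion. By Lemma \ref{local}, it follows that
\begin{equation}\label{zero}
H^2(X',\cF)\to H^2(X,\Theta_X)\ \text{ is the zero map.}
\end{equation}

Next, set $\cF_\lambda:=\Omega^{n-1}_{X'}(\log E)(\mu^*L-E-\lfloor\lambda N\rfloor)$ for $0\le\lambda\le1$, so that $\cF_1=\cF$. Let $\lambda\le1$ be a jump with component $S$, and set $E_S:=(E-S)|_S$. By the residue sequence, $\cF_{\lambda-\varepsilon}/\cF_\lambda$ is an extension of the two sheaves
\[
\Omega^p_S(\log E_S)\otimes M\quad(p=n-2,\,n-1),\qquad M:=(\mu^*L-\lfloor\lambda N\rfloor)|_S-E_S.
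\]
The class $(\mu^*L-\lambda N)|_S$ is ample by (\ref{ample}). It is obtained from $M$ by adding the components of $E_S$ with coefficients in $[0,1]$. Since $\dim S=n-1$, Lemma \ref{hodge}(ii) shows that both sheaves have no $H^2$. Therefore $H^2(X',\cF)\to H^2(X',\cF_0)$ is surjective.

Finally, a computation in local coordinates gives the exact sequence
\begin{equation}\label{F0}
0\to\cF_0\to\Omega^{n-1}_{X'}\otimes\mu^*L\to\bigoplus_i\Omega^{n-1}_{E_i}\otimes\mu^*L\to0.
\end{equation}
If $u\in H^2(X,\Theta_X)$ pulls back to zero on every $E_i$, then $\mu^*u$ comes from $H^2(X',\cF_0)$, hence from $H^2(X',\cF)$. So $u=0$ by (\ref{split}) and (\ref{zero}).
\end{proof}

For $\lambda>0$, let $Z_\lambda\subset X$ be the subscheme defined by the ideal
\[
\cJ_\lambda:=\mu_*\cO_{X'}(K_{X'/X}-\lfloor\lambda N\rfloor).
\]
It is supported in $Z$, and it is empty for small $\lambda$. As $\lambda\to\infty$, the ideals $\cJ_\lambda$ are cofinal with the powers of $\cI_Z$.

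We use the following special case of the base point free theorem for quasi-log schemes, due to Ambro and Fujino (\cite[Theorem 5.1]{Am}, \cite[Theorem 6.5.1]{Fu}).

\begin{thm}\label{AF}
Let $Y$ be a projective scheme, $Y'\subsetneq Y$ a closed subscheme, and $f\colon S\to Y$ a morphism from a smooth projective variety. Let $\Delta$ be an $\mathbb R$-divisor on $S$ with simple normal crossing support and with no coefficient equal to $1$. Assume that $K_S+\Delta\sim_{\mathbb R}f^*\omega$ for an $\mathbb R$-line bundle $\omega$, and that the pull-back of functions identifies the ideal of $Y'$ with $f_*\cO_S(-\lfloor\Delta\rfloor)$.

Let $M$ be a nef line bundle on $Y$ such that $qM-\omega$ is ample for some $q>0$. If $kM|_{Y'}$ is globally generated for all $k\gg0$, then so is $kM$.
\end{thm}

\begin{prop}\label{bpf}
Fix $\lambda>0$. For all $k\gg0$, the line bundle $kL|_{Z_\lambda}$ is globally generated and has no higher cohomology.
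\end{prop}

\begin{proof}
We argue by induction on the jumps. Let $\lambda$ be a jump with component $S$, and set $B:=\lambda N-K_{X'/X}$. Since $-N$ is $\mu$-ample, the first two terms of
\[
0\to\cO_{X'}(-\lfloor B\rfloor)\to\cO_{X'}(S-\lfloor B\rfloor)\to\cO_S(S-\lfloor B\rfloor)\to0
\]
have no higher direct images, by the Kawamata--Viehweg vanishing theorem. Thus
\begin{equation}\label{graded}
\cJ_{\lambda-\varepsilon}/\cJ_\lambda=R\mu_*\cO_S(S-\lfloor B\rfloor).
\end{equation}
We have
\[
(k\mu^*L+S-\lfloor B\rfloor)|_S\sim_{\mathbb R}K_S+\{\lambda N\}|_S+\bigl((k+1)\mu^*L-\lambda N\bigr)|_S.
\]
By (\ref{ample}) and the same vanishing theorem, $(\cJ_{\lambda-\varepsilon}/\cJ_\lambda)\otimes\cO_X(kL)$ has no higher cohomology for $k\ge\lambda$. This proves the vanishing on $Z_\lambda$. It also shows that sections of $kL$ lift from $Z_{\lambda-\varepsilon}$ to $Z_\lambda$, which gives global generation if these two schemes have the same support.

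The support of $Z_\lambda$ is the image of the components of $B$ with coefficient at least $1$. So in the remaining case $S$ has coefficient exactly $1$ in $B$, and $\mu$ maps $S$ to $Z_\lambda$. Take a small $\delta>0$ and a general effective $\mathbb R$-divisor $\Delta'$, with coefficients less than $1$, in the ample class $(\lambda(\mu^*L-N)-\delta\mu^*H)|_S$. Then $\Delta:=(B-S)|_S+\Delta'$ has no coefficient equal to $1$, and
\[
K_S+\Delta\sim_{\mathbb R}\mu^*\omega|_S,\qquad\omega:=(\lambda-1)L-\delta H.
\]
On $Z_\lambda$, the divisor $L$ is nef and $\lambda L-\omega$ is ample. By (\ref{graded}), Theorem \ref{AF} applies to $Y=Z_\lambda$ and $Y'=Z_{\lambda-\varepsilon}$. This completes the induction.
\end{proof}

The two propositions give Theorem \ref{main} in the following way.

\begin{proof}[Proof of Theorem \ref{main}]
Among the ideals $\cJ_\lambda$, choose
\[
\cJ^{(0)}\subset\cJ^{(1)}\subset\dots\subset\cJ^{(r-1)}\subset\cI_Z\quad\text{with}\quad\cJ^{(i)}\subset(\cJ^{(i+1)})^2.
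\]
By Proposition \ref{bpf}, there is $k>0$ such that every sheaf $\cO_X(kL)/\cJ^{(i)}\cO_X(kL)$ is globally generated and has no $H^1$. The sheaf of $C^\infty$ functions is flat over the sheaf of holomorphic functions \cite{Mal}. So the cohomology of these sheaves is computed by the Dolbeault complex of $kL$ modulo $\cJ^{(i)}$.

We construct $s=\sum_{i<r}s_it^i$, with $s_i\in A^{0,0}(kL)$, such that the coefficients
\[
e_i=\db s_i-\sum_{j\ge1}\cL_{\phi_j}s_{i-j}
\]
of $\db_\phi s$ satisfy $e_i\equiv0\bmod\cJ^{(i)}$ for $i<r$. Let $s_0$ be a $C^\infty$ lift of a general section of $\cO_X(kL)/\cJ^{(0)}\cO_X(kL)$. Suppose that $s_0,\dots,s_{i-1}$ are chosen, where $i<r$, and let $s_i$ be arbitrary for the moment. Since $\db_\phi^2\equiv0\bmod t^r$, we have
\[
\db e_i=\sum_{j\ge1}\cL_{\phi_j}e_{i-j}.
\]
The $\cL_{\phi_j}$ are operators of order one, and the $e_{i-j}$ vanish modulo $(\cJ^{(i)})^2$. Hence $e_i$ is $\db$-closed modulo $\cJ^{(i)}$. It is then $\db$-exact modulo $\cJ^{(i)}$, and we can correct $s_i$ as required.

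Let $S$ be any component of $E$. The pull-back of $s_0$ to $S$ is holomorphic. Its divisor $D$ is smooth or empty, by Bertini's theorem. We apply Lemma \ref{kodaira} and pull back to $S\setminus D$, which maps into $Z\cap U$. The $(n,1)$-form $\beta$ pulls back to zero, since $\dim S=n-1$. Therefore the pull-back of $\theta$ is zero in $H^{n+1}(S\setminus D,\LL)$.

On the other hand, Lemma \ref{hodge}(i) for $M=\cO_S(\mu^*L-D)$ says that
\[
H^2(S,\Omega_S^{n-1}\otimes\mu^*L)=H^2(S,\Omega^{n-1}_S(\log D)\otimes M)\to H^{n+1}(S\setminus D,\LL)
\]
is injective. So $[\theta]$ pulls back to zero on every component of $E$, and $[\theta]=0$ by Proposition \ref{inj}.
\end{proof}

In Theorem \ref{second} the sections deform on the whole of $X$, and the work lies in controlling their singularities.

\begin{proof}[Proof of Theorem \ref{second}]
Let $\mu\colon X'\to X$ be a log resolution of $\mathfrak b$ which is an isomorphism outside the base locus. Write $\mathfrak b\cO_{X'}=\cO_{X'}(-R)$ and $E:=R_{\rm red}$. Let $s_0$ be a general section of $mL$ and $D$ its divisor. Then $\mu^*D=R+D'$, where $D'$ is a general member of a free linear system. We have $U:=X\setminus D=X'\setminus(E\cup D')$.

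Set $M:=\cO_{X'}(\mu^*L-\lceil R/m\rceil)$. Condition (i) implies
\[
\theta':=\mu^*\theta\in A^{0,2}(\Omega^{n-1}_{X'}(\log E)\otimes M).
\]
The bundle $\Omega^{n-1}_{X'}(\log E)\otimes M$ is contained in $\Omega^{n-1}_{X'}\otimes\mu^*L$. By (\ref{split}), it suffices to show that $\theta'$ is $\db$-exact in the former.

By (ii), we can extend $s_0$, order by order, to $s=\sum_{i<r}s_it^i$ with $\db_\phi s=t^re_r$. Applying $\db_\phi$ again gives
\begin{equation}\label{normal}
\cL_\theta s_0=-\db e_r.
\end{equation}
By Lemma \ref{kodaira} with $Z=X$, the $\LL$-valued form $\theta+\beta$ is exact on $U$, where $\beta=-e_r/(ms_0)$.

We claim that $\theta'$ restricts to zero in $H^2(D',\Omega^{n-1}_{D'}(\log E|_{D'})\otimes M)$. On $D'\setminus E$, adjunction identifies its restriction with that of $\cL_\theta s_0$, which is $\db$-exact by (\ref{normal}). Take a second general member $D''$ of the free system. Lemma \ref{hodge}(i), applied to $M(-D'')|_{D'}$, embeds the above group in the cohomology of a local system on $D'\setminus(E\cup D'')$. A $\db$-exact form of top holomorphic degree is exact, so the claim follows.

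By the claim and (\ref{restr}), we can write $\theta'=\alpha+\db\gamma$ with
\[
\alpha\in A^{0,2}\bigl(\Omega_{X'}^{n-1}(\log(E+D'))\otimes M(-D')\bigr),\qquad\gamma\in A^{0,1}\bigl(\Omega_{X'}^{n-1}(\log E)\otimes M\bigr).
\]
Lemma \ref{hodge}(i) applies to $M(-D')$ and $E+D'$, with local system $\LL$. Write $d=\nabla+\db$ for the differential on $\LL$-valued forms. By the degeneration, there is
\[
\beta'\in A^{0,1}\bigl(\Omega^n_{X'}(\log(E+D'))\otimes M(-D')\bigr)
\]
such that $\alpha+\beta'$ is $d$-closed. Then
\[
(\theta'+\mu^*\beta)-d\gamma-(\alpha+\beta')=\mu^*\beta-\nabla\gamma-\beta'
\]
is a closed $(n,1)$-form on $U$. Each term on the right extends to an element of $A^{0,1}(K_{X'}+\mu^*(L+D))$. Moreover,
\[
H^1(X',K_{X'}+\mu^*(L+D))=H^1(X,\cO_X(D))=0.
\]
So this closed form is $\db$ of an $(n,0)$-form, and hence is $d$-exact on $U$.

It follows that $\alpha+\beta'$ is zero in $H^{n+1}(U,\LL)$. By the degeneration again, $\alpha$ is $\db$-exact in its bundle. Hence $\theta'$ is $\db$-exact in $\Omega^{n-1}_{X'}(\log E)\otimes M$.
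\end{proof}

\begin{proof}[Proof of Corollary \ref{numerical}]
Let $w_1\le\dots\le w_n$ be the orders of the elementary divisors of $\mu^*\Omega^1_X\subset\Omega^1_{X'}(\log F)$ along $F$. Then $a_F+1=w_1+\dots+w_n$ and $\tau_F=w_1+\dots+w_{n-1}$. Hence
\[
\sigma_F\le\tau_F\le\min\Bigl\{a_F,\ \frac{n-1}{n}(a_F+1)\Bigr\}.
\]
So the asymptotic log canonical threshold of $L$ is greater than $1$ (\cite[Section 2]{JM}). Thus $(X,\frac1mD)$ is klt for a suitable $m$ and a general $D\in|mL|$. Since $D$ is big, $X$ is of Fano type, and we can run an $L$-MMP by \cite[Corollary 1.3.2]{BCHM}. It is an isomorphism on the complement $X^\circ$ of the stable base locus of $L$. It contracts no divisor, because $\sigma_F=0$ for divisors on $X$.

The result is a $\mathbb Q$-factorial variety $X^+\supset X^\circ$ such that $-K_{X^+}$ is semiample and big. For sufficiently divisible $m$ we have $\ord_F|mL|=m\sigma_F$ for all $F$, which gives condition (i) of Theorem \ref{second}. Moreover, $\sigma_F>0$ whenever the centre of $F$ is disjoint from $X^\circ$.

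The discrepancy of $F$ over $X^+$ is $a_F-\sigma_F\ge0$. So $X^+$ is canonical, and hence Cohen--Macaulay. At the generic point of a subvariety of codimension $2$ it is smooth or Du Val, so every such subvariety is the centre of a divisor of discrepancy $1$. Our assumption therefore implies that $X^+\setminus X^\circ$ has codimension at least $3$. Since $X\setminus X^\circ$ has codimension at least $2$, we obtain
\[
H^1(X,mL)\subset H^1(X^\circ,mL)=H^1(X^+,-mK_{X^+})=0
\]
from the Kawamata--Viehweg vanishing theorem. This is condition (ii).
\end{proof}

We turn to examples. For a vector bundle $\cE$ of rank $e$ on a smooth projective variety $S$, let $\pi\colon\PP(\cE)\to S$ be the bundle of lines. Let $\xi$ be the class of $\cO(1)$, so that $\pi_*\cO(1)=\cE^*$. Then
\[
-K_{\PP(\cE)}=e\xi+\pi^*(\det\cE-K_S).
\]

\begin{eg}\label{egscope}
These threefolds satisfy the hypotheses of Theorem \ref{main} and are not weak Fano.

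Let $B$ be a curve of genus $g$, with distinct points $b_1,\dots,b_h$. Let $M$ be a line bundle of degree at least $2g+h+2$. On $Y:=\PP(\cO_B\oplus M^{-1}\oplus M^{-1})$, the base locus of $\eta:=\xi-\pi^*M$ is the section $C:=\PP(\cO_B)$. In each plane $\pi^{-1}(b_i)$, choose a smooth cubic $\Gamma_i$ disjoint from $C$. Let $\nu\colon X\to Y$ be the blow-up of these cubics. Write $E_i$ for the exceptional divisors and $P_i$ for the strict transforms of the planes. Then
\[
-K_X=\sum P_i+\nu^*\Bigl(3\eta+\pi^*\bigl(M-K_B-\sum b_i\bigr)\Bigr).
\]
The class in the large parentheses is the sum of an ample class and a positive multiple of $\eta$. Hence $\Bp(-K_X)\subset C\cup\bigcup(P_i\cup E_i)$. Since $K_X|_{P_i}=0$, the only $K_X$-positive curve is $C$. It lies in no $P_i$ or $E_i$, so Theorem \ref{main} applies.

Here $h^1(\cO_X)=g$, and $H^2(X,\Theta_X)$ is the cokernel of
\[
H^1(Y,\Theta_Y)\to\bigoplus H^1(\mathcal N_{\Gamma_i/Y})=\bigoplus H^1(\cO_{\Gamma_i}).
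\]
This map factors through $\bigoplus H^1(\mathcal N_{\pi^{-1}(b_i)/Y})=0$. So $h^2(\Theta_X)=h$.
\end{eg}

\begin{eg}\label{egsurface}
Components of dimension $2$ cannot be ignored in Theorem \ref{main}, and (i) cannot be omitted from Theorem \ref{second}.

By \cite{Va}, there is an obstructed surface $S$ with $K_S$ ample and $H^1(\cO_S)=0$. For $n\ge3$, set $X:=\PP(\cO_S\oplus\cO_S(-2K_S)^{\oplus(n-2)})$. Since $R\pi_*\cO_X=\cO_S$, there is a morphism $\Def_X\to\Def_S$. It has a section, because the construction works in families. So $X$ is obstructed.

The base locus of $\eta:=\xi-2\pi^*K_S$ is the section $S_0:=\PP(\cO_S)$, and $-K_X=(n-1)\eta+\pi^*K_S$. Since $\eta+3\pi^*K_S$ and $K_X|_{S_0}$ are ample, we have $\Bp(-K_X)=S_0$. For $m>0$, the group $H^1(X,-mK_X)$ is a sum of groups $H^1(S,jK_S)$, and these all vanish.
\end{eg}

The next two examples rest on the following observation. Let $\cE$ be a sum of line bundles, $X=\PP(\cE)$ and $u\in H^1(S,\mathcal End\,\cE)$. If $u\cup u$ has a non-zero off-diagonal entry, then $X$ is obstructed. Indeed, the primary obstruction to the deformation given by $u$ is, up to sign, the image of $u\cup u$ under
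\[
H^2(S,\mathcal End\,\cE/\cO_S)=H^2(X,\Theta_{X/S})\to H^2(X,\Theta_X).
\]
The kernel of this map is the image of $H^1(S,\Theta_S)$. It is therefore fixed by the diagonal automorphisms of $\cE$.

\begin{eg}\label{egcurve}
A single $K_X$-positive curve can cause obstructions if it lies in a larger component of $\Bp(-K_X)$.

Let $M$ be a line bundle of degree $2$ on an elliptic curve, and set $S:=\PP(\cO\oplus M)$. Then $-K_S=B_-+B_+$, where $B_\pm$ are disjoint sections with $B_\pm^2=\pm2$ and $|B_+|$ is free. For $n\ge3$, set $X:=\PP(\cO_S^{\oplus(n-2)}\oplus\cO_S(K_S))$. Then $-K_X=(n-1)\xi$. This is big, since $\xi$ is $\pi$-ample, $\xi+\pi^*K_S$ is effective and $-K_S$ is big. Its base locus is the curve $C:=\PP(\cO_S(K_S))\cap\pi^{-1}(B_-)$, and $\xi\cdot C=-2$.

By Serre duality, there are $u_1\in H^1(\mathcal Hom(\cO_S,\cO_S(K_S)))$ and $u_2\in H^1(\mathcal End\,\cO_S(K_S))$ with $u_2\cup u_1\ne0$. Taking $u=u_1+u_2$, we see that $X$ is obstructed.
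\end{eg}

\begin{eg}\label{egtoric}
Condition (ii) cannot be omitted from Theorem \ref{second}, nor can the condition $\sigma_F\ne a_F-1$ be omitted from Corollary \ref{numerical}.

For $c\ge2$, take $\cE:=\cO\oplus\cO(-2,0)^{\oplus(c-1)}\oplus\cO(-2,-2)$ on $\PP^1\times\PP^1$, and set $X:=\PP(\cE)$. The class $\xi$ is free and big. The base scheme of $\eta:=\xi+\pi^*\cO(-2,0)$ is the section $Z:=\PP(\cO)$, of codimension $c$. Since $-K_X=2\xi+(c-1)\eta$, the base ideal of $|{-}K_X|$ contains $\cI_Z^{c-1}$. In coordinates adapted to $Z$, each monomial $(n-1)$-form involves at least $c-1$ normal coordinates. So $\tau_F\ge(c-1)\ord_F\cI_Z$, and (i) holds.

On the other hand, the product
\[
H^1(\cO(0,-2))\otimes H^1(\cO(-2,0))\to H^2(\cO(-2,-2))
\]
is non-zero. So $X$ is obstructed.
\end{eg}

The manifolds in Example \ref{egcurve} have $H^1(X,\cO_X)\ne0$. We have not been able to decide whether this is essential.

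\begin{prob}
Suppose that $H^1(X,\cO_X)=0$ and that $-K_X$ is big, with stable base locus of dimension one. Must $X$ be unobstructed?
\end{prob}

\section{The nef case}

We finally show that bigness cannot be weakened, even when $|{-}K_X|$ is free. The obstructions are detected by the next lemma.

\begin{lem}\label{jump}
Let $(X_t)$ be a smooth projective family over a smooth curve, with $H^1(\cO_{X_0})=H^2(\cO_{X_0})=0$. If $X_0$ is unobstructed, then $h^1(\Theta_{X_t})-h^0(\Theta_{X_t})$ is constant near $t=0$.
\end{lem}

\begin{proof}
Embed the fibres near $0$ in $\PP^N$ by complete linear systems without higher cohomology. The Hilbert scheme is formally smooth over $\Def_{X_0}$ at $[X_0]$, so it is smooth at this point. By the Euler sequence and the normal bundle sequence, its tangent space at $[X_t]$ has dimension
\[
N^2+2N+h^1(\Theta_{X_t})-h^0(\Theta_{X_t}).
\]
This number is therefore constant near $t=0$.
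\end{proof}

\begin{thm}\label{nefthm}
For every $n\ge3$, there is an obstructed smooth rational projective $n$-fold $X$ such that $|{-}K_X|$ is base point free, with image of dimension $n-1$.
\end{thm}

\begin{proof}
It suffices to treat $n=3$, since the product of an obstructed threefold with $\PP^{n-3}$ is obstructed, as in Example \ref{egsurface}.

Let $S\to\PP^1$ be the elliptic surface obtained from a general pencil of plane cubics. Its fibres $\Gamma_t$ form the system $|{-}K_S|$, and we may assume that $\Gamma_0$ is smooth. For $t$ near $0$, let $\nu\colon X_t\to Y:=S\times\PP^1$ be the blow-up along
\[
C_t:=(\Gamma_0\times\{0\})\sqcup(\Gamma_t\times\{\infty\}).
\]
The $X_t$ form a smooth family of rational threefolds.

The curve $C_0$ is the complete intersection of $\Gamma_0\times\PP^1$ and $S\times\{0,\infty\}$. These two divisors move in free systems, and their sum is anticanonical. Hence $\cI_{C_0}(-K_Y)$ is globally generated and $|{-}K_{X_0}|$ is free. This system is pulled back from the curves of bidegree $(1,2)$ through two points of $\PP^1\times\PP^1$, and its image is a surface.

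We have $R^i\nu_*\Theta_{X_t}=0$ for $i>0$, and an exact sequence
\[
0\to\nu_*\Theta_{X_t}\to\Theta_Y\to\mathcal N_{C_t/Y}\simeq\cO_{C_t}^{\oplus2}\to0.
\]
Also $H^1(\Theta_Y)=H^1(\Theta_S)$ and $H^i(\Theta_Y)=0$ for $i\ge2$. It follows that $h^3(\Theta_{X_t})=0$ and $h^2(\Theta_{X_t})=4-\rho_t$, where $\rho_t$ is the rank of
\[
H^1(S,\Theta_S)\to H^1(\mathcal N_{\Gamma_0/S})\oplus H^1(\mathcal N_{\Gamma_t/S})\simeq\mathbb C^2.
\]
For $t=0$ the two components of this map coincide, so $\rho_0\le1$. For $t\ne0$ its cokernel is $H^2(S,\Theta_S(-\log(\Gamma_0+\Gamma_t)))$. The dual of this group is
\[
H^0\bigl(S,\Omega^1_S(\log(\Gamma_0+\Gamma_t))(-\Gamma_0)\bigr)\subset H^0(S,\Omega^1_S(\log\Gamma_t)).
\]
The last group is zero by the residue sequence, since $H^0(\Omega_S^1)=0$ and $[\Gamma_t]\ne0$. So $\rho_t=2$.

Thus $h^2(\Theta_{X_t})$ jumps at $t=0$. Since $\chi(\Theta_{X_t})$ is constant, $h^1(\Theta_{X_t})-h^0(\Theta_{X_t})$ also jumps. By Lemma \ref{jump}, $X_0$ is obstructed.
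\end{proof}

\begin{rem}
At the end of \cite[Section 2]{Sa}, Sano asked whether $X$ is unobstructed when $-K_X$ is nef and $H^1(X,\cO_X)=0$. This holds for surfaces by \cite[Theorem 3.2]{Sa}. Theorem \ref{nefthm} shows that it already fails for rational threefolds.
\end{rem}

\end{document}
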